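\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\Ms}{\bm{M}^{\star}}
\newcommand{\Us}{\bm{U}^{\star}}
\newcommand{\Ut}{\bm{U}^{\star\top}}
\newcommand{\us}{\bm{u}_l^{\star}}
\newcommand{\ut}{\bm{u}_l^{\star\top}}
\newcommand{\ls}{\lambda_l^{\star}}
\newcommand{\lmin}{\lambda_{\min}^{\star}}
\newcommand{\gap}{\Delta_l^{\star}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bS}{\bm{S}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\uh}{\widehat{\bm{u}}_l}

\title{Small eigen-gaps under asymmetric noise:\\ A short proof of fine-grained eigenvector guarantees}
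\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Wei and Chen showed that an eigenvector of a symmetric low-rank $n\times n$ matrix, and any fixed linear functional of it, can be estimated under independent heteroscedastic noise even when the eigen-gap is nearly $\sqrt n$ times smaller than the spectral norm of the noise. This paper gives a short, self-contained proof of their theorem. Apart from elementary inequalities, it uses only the matrix Bernstein inequality and the continuity of eigenvalues.

The proof also yields more: (1) the condition number disappears from both the assumptions and the error bounds; (2) several powers of the rank are reduced; (3) the validity of their confidence intervals follows from the same estimates, without any leave-one-out analysis.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a symmetric matrix of rank $r$ is observed in noise:
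\begin{equation}\label{eq:model}
\bm{M}=\Ms+\bH,\qquad \Ms=\sum_{k=1}^r\lambda_k^\star\bm{u}_k^\star\bm{u}_k^{\star\top}\in\mathbb{R}^{n\times n}.
\end{equation}
All $n^2$ entries of $\bH$ are independent, so $\bm{M}$ is typically not symmetric. Deterministic perturbation theory identifies $\us$ only when $\ls$ is at distance about $\|\bH\|$ or more from the other eigenvalues. The main theorem of Cheng, Wei and Chen \cite[Theorem~1]{CWC} shows that, for an incoherent matrix of bounded rank and condition number, a gap comparable to the noise in a \emph{single entry} is enough, up to a logarithmic factor. Our purpose is to prove this theorem by a short and direct route.

\subsection{Motivation and challenges}

The proof in \cite{CWC} imports three lemmas from \cite{CCF}, one of which is a combinatorial bound on the powers of $\bH$. It then overcomes two further obstacles.

\paragraph{Separating nearby eigenvalues.} The leading eigenvalues of $\bm{M}$ are represented as zeros of an $r\times r$ determinant. They are located by Rouch\'e's theorem, together with a Bauer--Fike continuity argument and a perturbation bound for determinants. The eigenvectors are analyzed afterwards by separate expansions.

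\paragraph{Correcting the shrinkage of eigenvectors.} A unit eigenvector of $\bm{M}$ has a shrunken component along $\us$, and the estimator of $\ba^\top\us$ corrects for this by a ratio. Its analysis tracks the shrinkage factors through the numerator and the denominator, and treats small and large values of $|\ba^\top\us|$ separately.

\subsection{A glimpse of the approach and the contributions}

\paragraph{One inequality and one identity.} Every unit eigenvector $\bx$ of $\bm{M}$ with a large eigenvalue satisfies
\begin{equation}\label{eq:glimpse}
|\bb^\top\bH\bx|\lesssim\sigma\sqrt{\mu r\log n}\,\|\bb\|_2
\end{equation}
with high probability, for any fixed $\bb$. Here $\sigma$ is the entrywise noise level and $\mu$ is the incoherence parameter. Inequalities of this type go back to \cite{CCF}, and we prove \eqref{eq:glimpse} from scratch. It needs no eigen-gap, and it holds simultaneously along the whole path $\Ms+t\bH$, $0\le t\le1$. It therefore confines the large eigenvalues to small discs, in which continuity counts them.

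We then scale the $l$th eigenvector so that $\ut\bx=1$, which removes the shrinkage factors. With $\bS$ the pseudo-inverse of $\ls\bm{I}-\Ms$, the eigenvalue equation becomes
\[
\bx-\us=\bS\big(\bH\bx-(\lambda_l-\ls)\bx\big),\qquad \lambda_l-\ls=\ut\bH\bx .
\]
Since $\bS$ is deterministic, \eqref{eq:glimpse} controls $\bx-\us$ in every fixed direction. Finally, the numerator of the ratio estimator is a geometric mean of two accurate estimates. It lies between them, so no case distinction is needed.

\paragraph{Contributions.}
\begin{itemize}
\item Theorem~\ref{thm:est} implies the main theorem of \cite{CWC} and its companion on eigenvalues \cite[Theorem~2]{CWC}. The whole proof, including the bound on the powers of $\bH$, consists of two lemmas (Appendix~\ref{app:prelim}) and four short steps (Appendix~\ref{app:est}).
\item Theorem~\ref{thm:ci} recovers the coverage guarantee of \cite[Theorem~4]{CWC}. It is not used in the proof of Theorem~\ref{thm:est}.
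\end{itemize}

\subsection{Notation}

The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_{\mathrm F}$, the entrywise product is $\circ$, and $\bm{e}_1,\dots,\bm{e}_n$ is the standard basis. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide constants that depend at most on the constants in the assumptions. The symbols $O_{\mathbb P}$ and $o_{\mathbb P}$ refer to boundedness and convergence in probability. A minimum of an expression containing $\pm$ is taken over the two signs, and $\Phi$ is the standard normal distribution function.

\section{Problem formulation}

\paragraph{Model.} In \eqref{eq:model}, the eigenvalues $\lambda_1^\star\ge\dots\ge\lambda_r^\star$ are nonzero and $\Us=[\bm{u}_1^\star,\dots,\bm{u}_r^\star]$ has orthonormal columns. Fix an index $1\le l\le r$, write $\bm\Sigma^\star=\mathrm{diag}(\lambda_1^\star,\dots,\lambda_r^\star)$, and put
\[
\lmin:=\min_k|\lambda_k^\star|,\qquad \kappa:=\frac{\max_k|\lambda_k^\star|}{\lmin},\qquad \gap:=\min_{k\ne l}|\ls-\lambda_k^\star| .
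\]
When $r=1$ we set $\gap=\infty$, and sums and maxima over $k\neq l$ are zero. We assume that $\Ms$ is $\mu$-incoherent, meaning that $\|\bm{u}_k^\star\|_\infty\le\sqrt{\mu/n}$ for every $k$.

\begin{assumption}\label{as:noise}
The entries $H_{ij}$ are independent, with mean zero and variances $\sigma_{ij}^2\le\sigma^2$, where $\sigma>0$. Each entry either satisfies $|H_{ij}|\le B$, or is symmetrically distributed with $\mathbb{P}\{|H_{ij}|>B\}\le c_{\mathrm b}n^{-12}$ for a constant $c_{\mathrm b}$.
\end{assumption}

\paragraph{Goal.} Given $\bm{M}$ and a fixed unit vector $\ba\in\mathbb{R}^n$, we want to estimate $\ls$, $\us$ and $\ba^\top\us$ without knowing the variances $\sigma_{ij}^2$.

\section{Estimation}

\subsection{Estimation algorithms}

Let $\lambda_1,\dots,\lambda_r$ be the $r$ eigenvalues of $\bm{M}$ of largest modulus, counted with algebraic multiplicity and listed by decreasing real part. Let $\bm{u}_l$ and $\bm{w}_l$ be unit vectors with $\bm{M}\bm{u}_l=\lambda_l\bm{u}_l$ and $\bm{M}^\top\bm{w}_l=\lambda_l\bm{w}_l$. When they are real, their relative sign is chosen so that $\bm{w}_l^\top\bm{u}_l\ge0$. The estimators of \cite{CWC} are
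\begin{equation}\label{eq:estimators}
\uh:=\frac{\bm{u}_l+\bm{w}_l}{\|\bm{u}_l+\bm{w}_l\|_2},\qquad
\widehat u_{\ba,l}:=\min\Bigg\{\sqrt{\bigg|\frac{(\ba^\top\bm{u}_l)(\ba^\top\bm{w}_l)}{\bm{w}_l^\top\bm{u}_l}\bigg|},\ 1\Bigg\}.
\end{equation}

\subsection{Theoretical guarantees}

\begin{assumption}\label{as:size}
For a sufficiently large universal constant $C_1$,
\[
B\log n\le\sigma\sqrt{n\log n}\le\lmin/C_1\qquad\text{and}\qquad \gap\ge C_1\sigma r\sqrt{\mu\log n}.
\]
\end{assumption}

\begin{theorem}[eigenvector and eigenvalue estimation]\label{thm:est}
Under Assumptions~\ref{as:noise} and~\ref{as:size}, the following holds with probability at least $1-O(n^{-9})$. The eigenvalue $\lambda_l$ is real and simple, so that $\bm{u}_l$ and $\bm{w}_l$ can be taken real. Moreover:
\begin{enumerate}
\item (eigenvalue)
\begin{equation}\label{eq:eval}
|\lambda_l-\ls|\lesssim\sigma\sqrt{\mu r\log n};
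\end{equation}
\item ($\ell_2$ and $\ell_\infty$ errors) for each $\bm{v}\in\{\bm{u}_l,\bm{w}_l,\uh\}$,
\begin{align}
\min\|\bm{v}\pm\us\|_2&\lesssim\frac{\sigma\sqrt{n\log n}}{|\ls|}+\frac{\sigma r\sqrt{\mu\log n}}{\gap},\label{eq:l2}\\
\min\|\bm{v}\pm\us\|_\infty&\lesssim\frac{\sigma\sqrt{\mu r\log n}}{|\ls|}+\frac{\sigma\mu r}{\gap}\sqrt{\frac{\log n}{n}};\label{eq:linf}
\end{align}
\item (linear functional)
\begin{equation}\label{eq:lin}
\min|\widehat u_{\ba,l}\pm\ba^\top\us|\lesssim
\frac{\sigma r\sqrt{\mu\log n}}{|\ls|}
+\frac{\sigma^2\mu r^2\log n}{(\gap)^2}|\ba^\top\us|
+\sigma r\sqrt{\mu\log n}\,\max_{k\ne l}\frac{|\ba^\top\bm{u}_k^\star|}{|\ls-\lambda_k^\star|}.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is given in Appendices~\ref{app:prelim} and~\ref{app:est}. The following comparison shows that it covers \cite[Theorems~1 and~2]{CWC} in full; our $\sigma$ is their $\sigma_{\max}$.
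\begin{itemize}
\item \emph{Assumptions.} Those theorems require Assumption~\ref{as:size} with $\lmin$ divided by $\kappa^3$ and with the lower bound on $\gap$ multiplied by $\kappa^2r$. They also require $\mu\kappa^2r^4\lesssim n$.
\item \emph{Conclusions.} Their bounds hold with probability $1-O(n^{-6})$. They are obtained from ours by replacing the denominator $|\ls|$ with $\lmin$ and multiplying the successive terms by the following factors, each at least one:
\[
\begin{array}{c|c|c|c}
\eqref{eq:eval}&\eqref{eq:l2}&\eqref{eq:linf}&\eqref{eq:lin}\\ \hline
\rule{0pt}{2.6ex}\kappa r^{3/2}&\kappa^3,\ \ \kappa^2&\kappa^2,\ \ \kappa^2\sqrt r&\kappa^2r,\ \ \kappa^4,\ \ \kappa^2\sqrt r
\end{array}
\]
\end{itemize}

\section{Inference and uncertainty quantification}

\subsection{Algorithms}

We next recall the confidence intervals of \cite[Algorithms~1 and~2]{CWC}. Let $\widehat{\bH}$ be $\bm{M}$ minus its best rank-$r$ approximation. Put $\bm{A}(\bm p,\bm q):=\frac12(\bm p\bm q^\top+\bm q\bm p^\top)$ and $\widehat{\ba}^{\perp}:=\ba-(\ba^\top\uh)\uh$. The variance estimates are
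\[
\widehat v_{\lambda}:=\|\bm{A}(\uh,\uh)\circ\widehat{\bH}\|_{\mathrm F}^2,\qquad
\widehat v_{\ba}:=\lambda_l^{-2}\,\|\bm{A}(\widehat{\ba}^{\perp},\uh)\circ\widehat{\bH}\|_{\mathrm F}^2 .
\]
For a constant $C_2>0$, define
\begin{equation}\label{eq:mod}
\widetilde u_{\ba,l}:=\begin{cases}
\frac12\ba^\top(\bm{u}_l+\bm{w}_l),&\text{if }|\ba^\top\bm{u}_l|\le C_2\sqrt{\widehat v_{\ba}}\,\log^{3/2}n,\\
\widehat u_{\ba,l},&\text{otherwise}.
\end{cases}
\end{equation}
The intervals $\mathsf{CI}^{\lambda}_{1-\alpha}$ and $\mathsf{CI}^{\ba}_{1-\alpha}$ have centers $\lambda_l$ and $\widetilde u_{\ba,l}$. Their half-widths are $\Phi^{-1}(1-\alpha/2)$ times $\sqrt{\widehat v_\lambda}$ and $\sqrt{\widehat v_{\ba}}$, respectively.

\subsection{Theoretical guarantees}

Here $n\to\infty$, and all model parameters may depend on $n$.

\begin{assumption}\label{as:inf}
One has $\min_{i,j}\sigma_{ij}\gtrsim\sigma$, $\max_{i,j}\mathbb{E}[H_{ij}^2\mathbf 1\{|H_{ij}|>B\}]=o(\sigma^2)$, $\mu^2r\log n=o(n)$, and
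\[
B\sqrt{\mu\log n}=o(\sigma\sqrt n),\qquad
\sigma r\sqrt{\mu n}\,\log^{3/2}n=o(\lmin),\qquad
\sigma\mu r^{3/2}\log^{3/2}n=o(\gap).
\]
\end{assumption}

\begin{theorem}[coverage]\label{thm:ci}
Under Assumptions~\ref{as:noise} and~\ref{as:inf}, $\mathbb{P}\{\ls\in\mathsf{CI}^\lambda_{1-\alpha}\}=1-\alpha+o(1)$. Suppose further that, for a constant $\epsilon>0$,
\begin{equation}\label{eq:acond}
|\ba^\top\us|\le1-\epsilon,\qquad
\frac{|\ls|\,\sigma\mu r^2\log n}{(\gap)^2}\,|\ba^\top\us|=o(1),\qquad
\sum_{k\ne l}\bigg(\frac{\lambda_k^\star\,\ba^\top\bm{u}_k^\star}{\ls-\lambda_k^\star}\bigg)^2=o(1),
\end{equation}
and fix the signs by $\ba^\top\us\ge0$ and $\bm{u}_l^\top\us\ge0$. Then $\mathbb{P}\{\ba^\top\us\in\mathsf{CI}^{\ba}_{1-\alpha}\}=1-\alpha+o(1)$. Both statements are uniform in $0<\alpha<1$.
\end{theorem}

The proof is in Appendix~\ref{app:ci}. The global sign is not identifiable, and our two sign conventions are those used in the proof of \cite[Theorem~4]{CWC}. Since $\mu,\kappa,r\ge1$, the hypotheses of that theorem imply Assumption~\ref{as:inf} and the first two conditions in \eqref{eq:acond}. They also require
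\[
|\ba^\top\bm{u}_k^\star|=o\bigg(\frac{|\ls-\lambda_k^\star|}{|\ls|\sqrt{\mu\kappa^4r^3\log n}}\bigg)\qquad\text{for all }k\ne l,
\]
which gives the third condition because $|\lambda_k^\star|\le\kappa|\ls|$.

\section{Prior art}

The estimators, and the theorems reproved here, are due to Cheng, Wei and Chen \cite{CWC}. They build on Chen, Cheng and Fan \cite{CCF}, from whom we also take several ideas. The inequality in Lemma~\ref{lem:powers} is theirs, as is the strategy of proving it by a moment of logarithmic total degree in which every directed edge must repeat. Earlier moment calculations of this kind appear in \cite{Tao,EKYY}, and we offer only a brief way to do the count. The case $t=j=1$ of Lemma~\ref{lem:key} is, up to a factor of $\kappa$, the bound of \cite{CCF} recorded as \cite[Lemma~3]{CWC}. It rests on the Neumann trick; see \cite{EBW}.

Counting eigenvalues along a path is the classical argument for Gershgorin discs \cite{HJ}. It is used in \cite{CCF,CWC} with discs of radius $\|\bH\|$, while the finer localization in \cite{CWC} follows the determinant method of \cite{Tao}. The matrix $\bS$ is, up to sign, the reduced resolvent of classical perturbation theory \cite{Kato}, where the scaling $\ut\bx=1$ is also standard. Our simplification comes from seeing that these two devices, supplied with Lemma~\ref{lem:key}, already give the whole theorem. For variance estimation, \cite{CWC} adapts the leave-one-out theory of \cite{AFWZ}; we replace it with an elementary bound on row and column norms.

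Later work has pursued other questions. Yan and Levin \cite{YL} improve the dependence on $\mu$, including in \cite[Theorem~2]{CWC}. They use a finer combinatorial analysis for symmetrically distributed entries, with additional logarithmic factors, and Theorem~\ref{thm:est} does not subsume their bounds. Small eigen-gaps under Gaussian noise in symmetric models are studied in \cite{LCPC,Agt}. The bias caused by symmetric heteroscedastic noise is described in \cite{LWW}, and \cite{BCLQ} creates asymmetry by random splitting in order to estimate spike strengths. We know of no earlier proof of the full statement of \cite[Theorem~1]{CWC} other than the original one.

\section{Discussion}

In the proof of Theorem~\ref{thm:est}, randomness enters only through Lemma~\ref{lem:powers}, and the rest is linear algebra on a single event. The magnitude of the largest eigenvalue is never used, which is why $\kappa$ does not appear. For estimation, this settles the part concerning $\kappa$ of the question in \cite[Section~7]{CWC} about the dependence on $\kappa$ and $r$. We do not claim that the remaining powers of $r$ and $\mu$ are optimal. The minimax lower bounds of \cite{CWC} are a separate result, which we have not revisited.

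\appendix

\section{Preliminaries}\label{app:prelim}

The proof of Theorem~\ref{thm:est} uses two standard facts.

\begin{fact}[{matrix Bernstein inequality \cite[Theorem~6.1.1]{Tropp}}]\label{f:bern}
Let $\bm{X}_k$ be independent, zero-mean, real $n\times n$ matrices with $\|\bm{X}_k\|\le B$. If $\sum_k\mathbb{E}[\bm{X}_k\bm{X}_k^\top]$ and $\sum_k\mathbb{E}[\bm{X}_k^\top\bm{X}_k]$ have norm at most $V$, then $\mathbb{P}\{\|\sum_k\bm{X}_k\|\ge t\}\le2n\exp\big(-\frac{t^2/2}{V+Bt/3}\big)$ for all $t>0$.
\end{fact}

\begin{fact}[{continuity of eigenvalues \cite[Appendix~D]{HJ}}]\label{f:cont}
The eigenvalues of a matrix, counted with algebraic multiplicity, depend continuously on the matrix. Hence, if the spectrum along a continuous path of matrices stays in a finite union of disjoint compact sets, the number of eigenvalues in each set is constant.
\end{fact}

Replacing $H_{ij}$ by $H_{ij}\mathbf 1\{|H_{ij}|\le B\}$ preserves independence, the zero means and the upper bound on the variances. It changes $\bH$ with probability $O(n^{-10})$. We therefore assume from now on that $|H_{ij}|\le B$. Define
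\[
\rho:=\sigma\sqrt{n\log n},\qquad \tau:=8e^6\rho,\qquad \delta:=\tau\sqrt{\frac{\mu r}{n}},\qquad
\gamma:=\min\{3\sqrt r\,\delta,\ \tau\},\qquad \eta:=\frac{\tau}{|\ls|}+\frac{\sqrt r\,\delta}{\gap}.
\]
Thus $\delta\asymp\sigma\sqrt{\mu r\log n}$, and $\eta$ has the order of the right-hand side of \eqref{eq:l2}. For large $C_1$, Assumption~\ref{as:size} gives
\begin{equation}\label{eq:small}
B\log n\le\rho,\qquad \tau\le\lmin/200,\qquad \sqrt r\,\delta\le\gap/200,\qquad \eta\le1/100 .
\end{equation}

\begin{lemma}[powers of the noise]\label{lem:powers}
Fix $\bb,\bm{v}\in\mathbb{R}^n$. With probability at least $1-O(n^{-11})$, one has $\|\bH\|\le\tau/2$ and
\[
|\bb^\top\bH^s\bm{v}|\le\tau^s\|\bb\|_2\|\bm{v}\|_\infty\qquad\text{for all }s\ge1 .
\]
\end{lemma}

\begin{proof}
We may take $\|\bb\|_2=\|\bm{v}\|_\infty=1$. Fact~\ref{f:bern}, applied to the matrices $H_{ij}\bm{e}_i\bm{e}_j^\top$ with $V=n\sigma^2$, gives $\|\bH\|\le\tau/2$ with probability $1-O(n^{-12})$. This settles all $s>\log n$, for which $\sqrt n\,(\tau/2)^s\le\tau^s$.

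For $s\le\log n$, put $p:=2\lceil(\log n)/s\rceil$ and $L:=ps$, so that $2\log n\le L\le4\log n$. Expanding the power gives
\[
\mathbb{E}\big[(\bb^\top\bH^s\bm{v})^p\big]\le\sum_{i}\ \prod_{h=1}^p|b_{i(h,0)}|\cdot\bigg|\mathbb{E}\prod_{h=1}^p\prod_{q=1}^sH_{i(h,q-1),\,i(h,q)}\bigg| ,
\]
where $i$ runs over the labelings of the positions $(h,q)$, $1\le h\le p$, $0\le q\le s$, by $\{1,\dots,n\}$. Regard these positions as forming $p$ walks with $L$ steps in total. A step has a \emph{tail} $(h,q-1)$ and a \emph{head} $(h,q)$, and the positions $(h,0)$ are the \emph{starts}. Each labeling partitions the steps into blocks, according to the entry of $\bH$ that they use. The expectation vanishes if some block is a singleton. Otherwise there are $m\le L/2$ blocks, and its absolute value is at most $\sigma^{2m}B^{L-2m}$.

Fix a partition with $m$ blocks and no singleton. In each block, identify all the heads with one another, and all the tails with one another. This generates an equivalence relation on positions, and any labeling that induces the partition is constant on its classes. Hence the sum of $\prod_h|b_{i(h,0)}|$ over these labelings is at most the product, over the classes, of $\sum_{j=1}^n|b_j|^d$. Here $d$ is the number of starts in the class, and $0^0=1$. There are two kinds of classes.
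\begin{itemize}
\item At most $m$ classes contain a head, and each of them contributes at most $n$.
\item Any other class consists of starts. It has $d\ge2$, because the first step of a walk shares its block with another step, whose tail is a different position. It therefore contributes at most $\|\bb\|_2^2=1$.
\end{itemize}
So this sum is at most $n^m$. There are at most $\binom Lm L^{L-m}$ partitions with $m$ blocks: choose one step from each block and then assign the other steps. Since $n\sigma^2L\le(4\rho)^2$ and $BL\le4\rho$,
\[
\mathbb{E}\big[(\bb^\top\bH^s\bm{v})^p\big]\le\sum_{m\le L/2}\binom Lm(n\sigma^2L)^m(BL)^{L-2m}\le(8\rho)^L .
\]
As $p$ is even, Markov's inequality gives $\mathbb{P}\{|\bb^\top\bH^s\bm{v}|>\tau^s\}\le e^{-6L}\le n^{-12}$. A union bound over $s\le\log n$ finishes the proof.
\end{proof}

\begin{remark}
This is where asymmetry matters. For a symmetric $\bH$, a step could also be matched with its reversal, and the heads in a block would no longer have to carry the same label.
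\end{remark}

Put $\bm{P}:=\bm{I}-\Us\Ut$ and
\[
\bS:=\frac{\bm{P}}{\ls}+\sum_{k\ne l}\frac{\bm{u}_k^\star\bm{u}_k^{\star\top}}{\ls-\lambda_k^\star}.
\]
This matrix is symmetric, $\bS\us=\bm0$, and $\bS(\ls\bm{I}-\Ms)=\bm{I}-\us\ut$. For every vector $\bb$,
\begin{equation}\label{eq:S}
\|\Ut\bS\bb\|_2\le\frac{\|\Ut\bb\|_2}{\gap},\qquad
\|\bS\bb\|_2\le\frac{\|\bb\|_2}{|\ls|}+\frac{\|\Ut\bb\|_2}{\gap}.
\end{equation}
Let $\mathcal T$ be the deterministic set of test vectors $\bm{u}_k^\star$ ($k\le r$), $\bm{e}_j$ and $\bS\bm{e}_j$ ($j\le n$), and $\bS\ba$. Apply Lemma~\ref{lem:powers} to $\bH$ and to $\bH^\top$, for the $O(n^2)$ pairs $(\bb,\bm{u}_k^\star)$ with $\bb\in\mathcal T$. With probability $1-O(n^{-9})$,
\begin{equation}\label{eq:event}
\|\bH\|\le\tau\qquad\text{and}\qquad\|\bb^\top\bH^s\Us\|_2\le\delta\tau^{s-1}\|\bb\|_2\quad\text{for all }\bb\in\mathcal T,\ s\ge1,
\end{equation}
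and the same holds for $\bH^\top$. Call this event $\mathcal E$.

\begin{lemma}[the noise acting on an eigenvector]\label{lem:key}
On $\mathcal E$, suppose that $(\Ms+t\bH)\bx=z\bx$, where $0\le t\le1$, $\bx\in\mathbb{C}^n$ and $|z|\ge2\tau$. Then
\begin{equation}\label{eq:neumann}
\bx=\sum_{s\ge0}(t/z)^s\bH^s\Us\bm{c}\qquad\text{for some $\bm{c}$ with }\|\bm{c}\|_2\le\tfrac32\|\bx\|_2 .
\end{equation}
Moreover, for all $j\ge1$ and $\bb\in\mathcal T$,
\begin{equation}\label{eq:key}
|\bb^\top\bH^j\bx|\le3\delta\tau^{j-1}\|\bb\|_2\|\bx\|_2,\qquad
\|\Ut\bH^j\bx\|_2\le\gamma\tau^{j-1}\|\bx\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The vector $(\bm{I}-t\bH/z)\bx=\Ms\bx/z$ has the form $\Us\bm{c}$. Since $\|t\bH/z\|\le1/2$, we obtain \eqref{eq:neumann}. By \eqref{eq:event}, $|\bb^\top\bH^j\bx|\le\sum_{s\ge0}2^{-s}\delta\tau^{j-1}\|\bb\|_2\|\bm{c}\|_2$, which gives the first bound in \eqref{eq:key}. The second follows by taking $\bb=\bm{u}_1^\star,\dots,\bm{u}_r^\star$ if $\gamma=3\sqrt r\,\delta$, and from $\|\bH\|\le\tau$ if $\gamma=\tau$.
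\end{proof}

\section{Proof for eigenvector and eigenvalue estimation (Theorem~\ref{thm:est})}\label{app:est}

We work on the event $\mathcal E$.

\paragraph{Step 1: locating the eigenvalue.} Let $(z,\bx)$ be an eigenpair of $\Ms+t\bH$ with $0\le t\le1$, $|z|\ge2\tau$ and $\|\bx\|_2=1$. Projecting the eigenvalue equation gives
\begin{equation}\label{eq:proj}
z\bm{P}\bx=t\bm{P}\bH\bx,\qquad (z\bm{I}-\bm\Sigma^\star)\Ut\bx=t\,\Ut\bH\bx .
\end{equation}
The first identity shows that $\|\bm{P}\bx\|_2\le1/2$, so $\|\Ut\bx\|_2\ge1/2$. The second, with \eqref{eq:key}, then gives $\min_k|z-\lambda_k^\star|\le2\gamma$. Let $D_k\subset\mathbb{C}$ be the closed disc of radius $2\gamma$ about $\lambda_k^\star$. For every $t\in[0,1]$, the spectrum thus lies in the union of the four sets
\[
\{|z|\le2\tau\},\qquad \bigcup_{k<l}D_k,\qquad D_l,\qquad \bigcup_{k>l}D_k .
\]
By \eqref{eq:small}, these sets are disjoint, and the last three are strictly ordered by decreasing real part. They contain $n-r$, $l-1$, $1$ and $r-l$ eigenvalues at $t=0$, hence also at $t=1$ by Fact~\ref{f:cont}. So $\lambda_l$ is the only eigenvalue of $\bm{M}$ in $D_l$, and it is simple. Its conjugate is also an eigenvalue in $D_l$, so it is real. In particular,
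\[
|\lambda_l-\ls|\le2\gamma\qquad\text{and}\qquad|\lambda_l|\ge|\ls|/2\ge2\tau .
\]

\paragraph{Step 2: solving for the eigenvector.} Let $\bx$ be a real right eigenvector of $\bm{M}$ for $\lambda_l$. Then
\begin{equation}\label{eq:identity}
\bx-(\ut\bx)\us=\bS\bm{g},\qquad\text{where}\quad \bm{g}:=(\ls\bm{I}-\Ms)\bx=\bH\bx-(\lambda_l-\ls)\bx .
\end{equation}
Step~1 and \eqref{eq:key} give $\|\bm{g}\|_2\le3\tau\|\bx\|_2$ and $\|\Ut\bm{g}\|_2\le3\gamma\|\bx\|_2$. Hence $\|\bS\bm{g}\|_2\le9\eta\|\bx\|_2\le\|\bx\|_2/2$ by \eqref{eq:S}. We may therefore rescale $\bx$ so that $\ut\bx=1$, and then $\|\bx\|_2\le2$. Since $\ut\bm{g}=0$, the bound \eqref{eq:key} yields
\begin{equation}\label{eq:evalid}
\lambda_l-\ls=\ut\bH\bx,\qquad|\lambda_l-\ls|\le6\delta ,
\end{equation}
which proves \eqref{eq:eval}. Now $|\bb^\top\bm{g}|\le(6+12)\delta\|\bb\|_2$ for all $\bb\in\mathcal T$, by \eqref{eq:key} and \eqref{eq:evalid}. From $\bx-\us=\bS\bm{g}$ and \eqref{eq:S} we conclude that
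\begin{equation}\label{eq:three}
\|\bx-\us\|_2\le18\eta,\qquad
\|\Ut(\bx-\us)\|_2\le\frac{6\gamma}{\gap},\qquad
|\bb^\top(\bx-\us)|\le18\delta\|\bS\bb\|_2
\end{equation}
for $\bb\in\{\ba,\bm{e}_1,\dots,\bm{e}_n\}$. The same argument applies to $\bm{M}^\top=\Ms+\bH^\top$. It gives a left eigenvector $\by$ for $\lambda_l$ that satisfies $\ut\by=1$, $\|\by\|_2\le2$ and \eqref{eq:three}. Finally,
\begin{equation}\label{eq:yx}
\by^\top\bx=1+(\by-\us)^\top(\bx-\us)\ge1/2 ,
\end{equation}
so that $\bm{u}_l=\bx/\|\bx\|_2$ and $\bm{w}_l=\by/\|\by\|_2$ up to a common sign. We take this sign to be positive.

\paragraph{Step 3: the $\ell_2$ and $\ell_\infty$ bounds.} Each $\bm{v}\in\{\bm{u}_l,\bm{w}_l,\uh\}$ equals $\bm p/\|\bm p\|_2$ for a convex combination $\bm p$ of $\bx$ and $\by$. Such a $\bm p$ satisfies $\ut\bm p=1$ and \eqref{eq:three}, so $1\le\|\bm p\|_2\le1+18\eta$. Consequently,
\[
\|\bm{v}-\us\|_q\le\|\bm p-\us\|_q+18\eta\|\us\|_q,\qquad q\in\{2,\infty\}.
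\]
For $q=2$ this is at most $36\eta$, which proves \eqref{eq:l2}. For $q=\infty$, use \eqref{eq:S} and $\|\Ut\bm{e}_j\|_2\le\sqrt{\mu r/n}$ to get
\begin{equation}\label{eq:linfproof}
\|\bm{v}-\us\|_\infty\lesssim\delta\max_j\|\bS\bm{e}_j\|_2+\eta\sqrt{\frac\mu n}\lesssim\frac{\delta}{|\ls|}+\frac{\delta}{\gap}\sqrt{\frac{\mu r}{n}},
\end{equation}
which is \eqref{eq:linf}.

\paragraph{Step 4: the linear functional.} The estimator in \eqref{eq:estimators} does not depend on the scaling of the eigenvectors. Hence
\begin{equation}\label{eq:G}
\widehat u_{\ba,l}=\min\big\{G/\sqrt{\by^\top\bx},\ 1\big\},\qquad G:=\sqrt{|\ba^\top\bx|\,|\ba^\top\by|}.
\end{equation}
Put $\theta:=|\ba^\top\us|$. Since $G$ lies between $|\ba^\top\bx|$ and $|\ba^\top\by|$, the bound \eqref{eq:three} gives $|G-\theta|\le18\delta\|\bS\ba\|_2$.

For the denominator, \eqref{eq:proj} and its analogue for $\by$ give
\[
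\lambda_l^2\,\by^\top\bm{P}\bx=\by^\top\bH\bm{P}\bH\bx=\by^\top\bH^2\bx-(\Ut\bH^\top\by)^\top(\Ut\bH\bx).
\]
By \eqref{eq:key}, the last term is at most $4\gamma\tau$ in absolute value. Expanding $\by$ as in \eqref{eq:neumann} and using \eqref{eq:key} again,
\[
|\by^\top\bH^2\bx|\le3\sum_{s\ge0}|\lambda_l|^{-s}\,\|\Ut\bH^{s+2}\bx\|_2\le12\gamma\tau .
\]
Insert $\bm{I}=\Us\Ut+\bm{P}$ into the inner product in \eqref{eq:yx}, and bound the first part by \eqref{eq:three}. This yields
\begin{equation}\label{eq:beta}
|\by^\top\bx-1|\le\frac{36\gamma^2}{(\gap)^2}+\frac{16\gamma\tau}{\lambda_l^2}
\lesssim\frac{r\delta^2}{(\gap)^2}+\frac{\sqrt r\,\delta\tau}{|\ls|^2}=:\beta .
\end{equation}
Truncation at $1$ cannot increase the distance to $\theta\le1$, and $\by^\top\bx\ge1/2$. Therefore
\[
|\widehat u_{\ba,l}-\theta|\lesssim\delta\|\bS\ba\|_2+\beta\theta .
\]
This proves \eqref{eq:lin}, because $\tau\le|\ls|$ and, by the definition of $\bS$,
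\[
\|\bS\ba\|_2\le\frac1{|\ls|}+\sqrt r\,\max_{k\ne l}\frac{|\ba^\top\bm{u}_k^\star|}{|\ls-\lambda_k^\star|}.
\]
The proof of Theorem~\ref{thm:est} is complete. \qed

\section{Proof for confidence intervals (Theorem~\ref{thm:ci})}\label{app:ci}

Assumption~\ref{as:inf} survives the truncation in Appendix~\ref{app:prelim}, and it implies Assumption~\ref{as:size} for large $n$. All the bounds above therefore hold with probability tending to one. The assumption also gives
\begin{equation}\label{eq:rates}
\eta\sqrt{\mu r}\,\log n=o(1),\qquad
\delta\eta+\frac{\sqrt r\,\delta\tau}{\lmin}+(\delta+B)\sqrt{\frac\mu n}=o(\sigma).
\end{equation}
Put $\ba^\perp:=\ba-(\ba^\top\us)\us$. For $\bb\in\{\us,\ba^\perp\}$, let $Z_{\bb}:=\frac12\bb^\top(\bH+\bH^\top)\us$ and $V_{\bb}:=\mathsf{Var}(Z_{\bb})$. Condition \eqref{eq:acond} is used only in statements that involve $\ba$.

\paragraph{Step 1: linearization.} The eigenvalue equation gives $\bx-\us=\Us\bm{d}+\bH\bx/\lambda_l$ for some $\bm{d}$, and $\|\bm{d}\|_2\lesssim\eta$ by \eqref{eq:three}. Hence \eqref{eq:event} and \eqref{eq:key} with $j=2$ show that $|\bb^\top\bH(\bx-\us)|\lesssim\delta\eta\|\bb\|_2$ for all $\bb\in\mathcal T$. Substitute this into \eqref{eq:evalid} and \eqref{eq:identity}, and use $\bS\bx=\bS(\bx-\us)$, to obtain
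\begin{equation}\label{eq:linz}
\lambda_l-\ls=Z_{\us}+O(\delta\eta),\qquad
\ba^\top(\bx-\us)=(\bS\ba)^\top\bH\us+O(\delta\eta\|\bS\ba\|_2).
\end{equation}
The last condition in \eqref{eq:acond} says exactly that $\|\ls\bS\ba-\ba^\perp\|_2=o(1)$. Also, $\mathbb{E}[(\bm p^\top\bH\us)^2]\le\sigma^2\|\bm p\|_2^2$ for every fixed $\bm p$. The corresponding statements hold for $\by$ and $\bH^\top$. With $\omega:=\sigma/|\ls|=o(1)$ and $\theta=\ba^\top\us\ge0$, it follows that $\ba^\top\bx$ and $\ba^\top\by$ are both $\theta+O_{\mathbb P}(\omega)$, and that
\begin{equation}\label{eq:F}
F:=\tfrac12\ba^\top(\bx+\by)=\theta+Z_{\ba^\perp}/\ls+o_{\mathbb P}(\omega).
\end{equation}

\paragraph{Step 2: normal approximation.} For $\bb\in\{\us,\ba^\perp\}$, the variable $Z_{\bb}$ is the sum of the independent, centered entries of $\bm{A}(\bb,\us)\circ\bH$. Each entry is bounded by $B\sqrt{\mu/n}=o(\sigma)$. Since $\|\bm{A}(\bb,\us)\|_{\mathrm F}^2=\frac12\big(\|\bb\|_2^2+(\bb^\top\us)^2\big)\asymp1$, we have $V_{\bb}\asymp\sigma^2$. Lindeberg's central limit theorem shows that $Z_{\bb}/\sqrt{V_{\bb}}$ is asymptotically standard normal. The sum of the squared entries has mean $V_{\bb}$ and variance at most $(B^2\mu/n)V_{\bb}=o(\sigma^4)$. Hence
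\begin{equation}\label{eq:oracle}
\|\bm{A}(\bb,\us)\circ\bH\|_{\mathrm F}^2=(1+o_{\mathbb P}(1))\,V_{\bb}.
\end{equation}

\paragraph{Step 3: the variance estimates.} Let $N(\bm{K})$ be the largest $\ell_2$ norm of a row or column of $\bm{K}$. Then $N(\bm{K})\le\|\bm{K}\|$. Summing by rows for $\bm p\bm q^\top$ and by columns for $\bm q\bm p^\top$ gives
\begin{equation}\label{eq:had}
\|\bm{A}(\bm p,\bm q)\circ\bm{K}\|_{\mathrm F}\le\|\bm p\|_2\|\bm q\|_\infty N(\bm{K}).
\end{equation}
By Weyl's inequality, the $r$th singular value of $\bm{M}$ is at least $\lmin/2$, and the next is at most $\tau$. Let $\bm\Pi$ be the projector onto the top $r$ right singular vectors. Then $\widehat{\bH}=\bm{M}(\bm{I}-\bm\Pi)$, and
\[
\|\Ms(\bm{I}-\bm\Pi)\|\le\|\widehat{\bH}\|+\|\bH\|\le2\tau,\qquad
\|\bm\Pi\bm{P}\|\le\frac{2\|\bm{M}\bm{P}\|}{\lmin}=\frac{2\|\bH\bm{P}\|}{\lmin}\le\frac{2\tau}{\lmin}.
\]
Now write
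\[
\widehat{\bH}-\bH=\Us\Ut\Ms(\bm{I}-\bm\Pi)-\bH\Us\Ut\bm\Pi-\bH\bm{P}\bm\Pi .
\]
The rows of the three terms have norms at most $2\delta$, $\delta$ and $2\tau^2/\lmin$, respectively. The first bound uses incoherence, and the second uses \eqref{eq:event} with $\bb=\bm{e}_j$. The same argument for $\bm{M}^\top$ handles the columns, so $N(\widehat{\bH}-\bH)\lesssim\delta+\tau^2/\lmin$.

Let $(\bb,\widehat{\bb})$ be $(\us,\uh)$ or $(\ba^\perp,\widehat{\ba}^\perp)$. Then $\|\widehat{\bb}\|_2\le1$ and $\|\widehat{\bb}-\bb\|_2\lesssim\eta$. By \eqref{eq:linfproof}, $\|\uh-\us\|_\infty\lesssim\eta\sqrt{\mu r/n}$, and so $\|\uh\|_\infty\lesssim\sqrt{\mu/n}$. We have
\[
\bm{A}(\widehat{\bb},\uh)\circ\widehat{\bH}-\bm{A}(\bb,\us)\circ\bH
=\bm{A}(\widehat{\bb},\uh)\circ(\widehat{\bH}-\bH)+\big[\bm{A}(\widehat{\bb},\uh-\us)+\bm{A}(\widehat{\bb}-\bb,\us)\big]\circ\bH .
\]
By \eqref{eq:had} and \eqref{eq:rates}, this matrix has Frobenius norm $O\big(\delta\sqrt{\mu/n}+\delta\tau/\lmin+\delta\eta\big)=o(\sigma)$. Together with \eqref{eq:oracle} and $\lambda_l/\ls=1+O(\eta)$, this gives
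\begin{equation}\label{eq:var}
\widehat v_\lambda=(1+o_{\mathbb P}(1))\,V_{\us},\qquad
\widehat v_{\ba}=(1+o_{\mathbb P}(1))\,V_{\ba^\perp}/|\ls|^2 .
\end{equation}

\paragraph{Step 4: the center of the interval.} With probability tending to one, $\sqrt{\widehat v_{\ba}}\asymp\omega$, and both $\ba^\top\bx$ and $\ba^\top\by$ lie within $\omega\sqrt{\log n}$ of $\theta$. We show that then $\widetilde u_{\ba,l}=F+o(\omega)$ in both cases of \eqref{eq:mod}.
\begin{itemize}
\item In the first case, $|\ba^\top\bx|+|\ba^\top\by|\lesssim\omega\log^{3/2}n$. Since $\|\bx\|_2^2=1+\|\bx-\us\|_2^2=1+O(\eta^2)$, and likewise for $\by$, the estimator differs from $F$ by $O(\eta^2\omega\log^{3/2}n)=o(\omega)$.
\item In the second case, $\theta\gtrsim\omega\log^{3/2}n$, so $\ba^\top\bx$ and $\ba^\top\by$ lie in $[\theta/2,2\theta]$. Hence
\[
0\le F-G=\frac{(\ba^\top\bx-\ba^\top\by)^2}{4(F+G)}\lesssim\frac{\omega^2\log n}{\theta}=o(\omega).
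\]
By \eqref{eq:beta}, dividing $G$ by $\sqrt{\by^\top\bx}$ changes it by $O(\beta\theta)$, which is $o(\omega)$ by \eqref{eq:acond} and \eqref{eq:rates}. The truncation in \eqref{eq:G} is inactive because $\theta\le1-\epsilon$.
\end{itemize}
By \eqref{eq:linz}, \eqref{eq:F}, \eqref{eq:var} and Slutsky's lemma, both $(\lambda_l-\ls)/\sqrt{\widehat v_\lambda}$ and $(\widetilde u_{\ba,l}-\theta)/\sqrt{\widehat v_{\ba}}$ are asymptotically standard normal. Since $\Phi$ is continuous, their distribution functions converge uniformly. This gives the stated coverage, uniformly in $\alpha$. \qed

\end{document}
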